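\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)},leftmargin=2.4em}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\e}{\epsilon}
\newcommand{\hF}{h^{\mathrm{Furst}}}
\newcommand{\hT}{h^{\mathrm{tr}}}
\newcommand{\hR}{h^{\mathrm{ref}}}
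\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\KL}{D_{KL}}

\title[A short proof of the formula for Furstenberg entropy]
{The entropy formula for Furstenberg entropy: a short proof without holonomies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brown and Rodriguez Hertz proved that stationary measures of
$C^{1+\text{H\"older}}$ random dynamical systems are exact dimensional along
stable manifolds, and that their Furstenberg entropy obeys a Ledrappier--Young
formula. We give a short, self-contained proof of their main theorem, under the
same hypotheses and with zero exponents allowed. The proof compares conditional
informations of dyadic cubes. Its geometric content is one cone estimate. It
uses no invariant foliations, holonomies, transverse metrics, or covering lemmas.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
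\tableofcontents

\section{Introduction and overview}

The aim of this paper is to reprove the main theorem of Brown and Rodriguez
Hertz \cite{BRH} by a shorter and more elementary argument. That theorem has two
parts: an entropy formula, which sharpens the invariance principle, and the
existence of the dimensions that appear in the formula. We recall the background
of each, and then describe the argument and its sources.

\subsection{Furstenberg entropy and the invariance principle}
The Furstenberg entropy of a stationary measure vanishes exactly when almost
every map of the random walk preserves the measure. It goes back to \cite{Fu}.
Ledrappier \cite{Le}, Crauel \cite{Cr}, and Avila and Viana \cite{AV} bounded it
in terms of the bottom Lyapunov exponent, so that it vanishes when no exponent
is negative. In \cite{BRH} this bound becomes an identity. Each negative exponent
contributes its absolute value times the difference of two transverse
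dimensions, one for the stationary measure and one for the sample measures.

\subsection{Exact dimensionality}
For a single $C^2$ diffeomorphism, such dimensions were constructed by
Ledrappier and Young \cite{LY1,LY2}. Their proof measures distances across strong
stable leaves and so needs Lipschitz holonomies, which in class $C^{1+\beta}$ are
supplied by \cite{BPS,Br}. Exact dimensionality of stationary measures was known
for conformal \cite{FH}, affine \cite{Fe}, and projective \cite{Ra,LL} systems;
see \cite{Mu} for $C^1$ walks with a single exponent. The general nonconformal
case is obtained in \cite{BRH} by carrying the whole Ledrappier--Young
construction over to skew products.

\subsection{The argument}
Let $h_i$ be the entropy along the $i$th stable manifolds $W^i$, and let
$\lambda_1<\lambda_2<\cdots$ be the exponents. Given the local $W^i$-leaf of
$x_0$, reveal the past $x_{-1},x_{-2},\dots$ of the orbit one step at a time. Each
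step costs $h_i$ units of information. Now suppose that we are also told which
cube of size $e^{-n}$ contains $x_0$. For $j<i$ and $k<n/|\lambda_{j+1}|$, this
nearly determines the $W^j$-leaf of $x_{-k}$, so the $k$th step costs at most
$h_j$. The total saving cannot exceed the information in the cube. This bounds the
dimension from below, for all exponents at once. With a zero exponent the saving
continues for an arbitrarily large multiple of $n$ steps, while a cube holds only
$O(n)$ information. Hence zero exponents contribute no entropy. The matching upper
bound on the dimension comes from the chain rule.

We never construct the leaves. We work instead with the partitions
\[
 \cQ[\chi]=\bigvee_{k\ge0}F^{-k}\cD_{\chi k},
\]
where $\cD_t$ is a grid of size $e^{-t}$. They are visibly sub-invariant and nested
in $\chi$, and they are subordinate to stable sets whenever $-\chi$ is not an
exponent. The proof quotes the theorems of Oseledets and Birkhoff, Kac's lemma,
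and the basic properties of conditional entropy. The addendum on projected
measures also quotes the Shannon--McMillan--Breiman theorem. No result of
\cite{BRH} or \cite{LY1,LY2} is used.

\subsection{Origins of the argument}
The division into two inequalities for partial entropies is that of Ledrappier and
Young, and our upper bound is their counting argument \cite[\S10]{LY2} written in
terms of information. Lemma~\ref{lem:compare} is a sequential form of the
likelihood ratio estimate of Algoet and Cover \cite{AC}.

The closest earlier proof is that of Tong \cite{To}, for a single $C^1$
diffeomorphism with a dominated splitting. The idea of replacing the maximal
inequality of Ledrappier and Young by such an information comparison, for zero
exponents as well as nonzero ones, is due to Tong. That proof applies the
comparison to transverse cells. It therefore retains fake foliations, H\"older
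holonomies, and the slicing inequalities that pass from transverse to leafwise
dimension. Our contribution is to apply it to an ordinary cube at the end of the
orbit segment (Lemma~\ref{lem:cube}) and to use the partitions $\cQ[\chi]$. This
removes all of that structure.

Several smaller ingredients are also borrowed. Exponentially shrinking Bowen
balls, of which the atoms of $\cQ[\chi]$ are a version, appear in Thieullen's
$\alpha$-entropy \cite{Th}. The Borel--Cantelli treatment of boundaries follows
Ledrappier and Strelcyn \cite{LS}. Lemma~\ref{lem:refine} belongs to Rokhlin's
theory \cite{Ro}, the Lyapunov norms and the cone estimate are standard in Pesin
theory, and Lemma~\ref{lem:mane} is Ma\~n\'e's partition \cite{Ma}, used as in
\cite{LY1}.

\subsection{Outline of the paper}
The results for random walks are stated in \S\ref{sec:iid}. The facts about
information that we need are proved in \S\ref{sec:abstract}. In \S\ref{sec:skew} we
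state the main theorem, Theorem~\ref{thm:main}, and deduce the entropy formulas
from it. The geometry is confined to \S\ref{sec:prep}, and the proof is completed
in \S\ref{sec:proof}.

\section{Results for i.i.d.\ random walks and contracting IFSs}\label{sec:iid}

Throughout, $M$ is a closed manifold with Riemannian distance $d$, and
$0<\beta\le1$. Let $\nu_0$ be a discrete probability measure on
$\Diff^{1+\beta}(M)$ with finite Shannon entropy, such that
$\log^+\|f^{\pm1}\|_{C^{1+\beta}}\in L^1(\nu_0)$. Let $\mu_0$ be an ergodic
stationary measure, with negative exponents $\lambda_1<\dots<\lambda_s$ of
multiplicities $m_1,\dots,m_s$. Write $\hat\mu=\nu_0^\N\times\mu_0$, and write
$\mu$ for its natural extension, whose fiber measures are the sample measures.

\begin{theorem}[{\cite[Prop.~2.5--Thm.~2.9]{BRH}}]\label{thm:iid}
The stationary measure and the sample measures are exact dimensional along each of
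the stable manifolds $W^1\subset\dots\subset W^s$. The successive increments of
their dimensions, $\gamma^i(\hat\mu)$ and $\gamma^i(\mu)$ respectively, satisfy
$0\le\gamma^i(\mu)\le\gamma^i(\hat\mu)\le m_i$ and
\[
 \int\KL(f_*\mu_0\,\|\,\mu_0)\,d\nu_0(f)
 =\sum_{i=1}^s|\lambda_i|\bigl(\gamma^i(\hat\mu)-\gamma^i(\mu)\bigr).
\]
If all exponents are negative, then $\mu_0$ is exact dimensional.
\end{theorem}

\begin{theorem}[{\cite[Thm.~2.12]{BRH}}]\label{thm:ifs}
For a finite system of uniformly contracting $C^{1+\beta}$ diffeomorphisms of a
Euclidean space, the image under the coding map of any ergodic shift-invariant
measure is exact dimensional.
\end{theorem}

Both follow from the results for skew extensions; see \S\ref{sec:special}.

\section{Information and entropy in abstract ergodic theory}\label{sec:abstract}

\subsection{Notation and conventions}
Let $F$ be an ergodic automorphism of a standard probability space $(X,\mu)$. All
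partitions are measurable, and $\alpha\prec\eta$ means that $\eta$ is finer. Only
countably many almost sure statements are used at a time, and we discard an
invariant null set so that they hold everywhere. Put
\[
 I(\alpha\mid\eta)(z)=-\log\mu^\eta_z(\alpha(z)),\qquad
 H(\alpha\mid\eta)=\int I(\alpha\mid\eta)\,d\mu .
\]
The function $I(\alpha\mid\eta)$ increases with $\alpha$. It is finite a.e.\ if each
atom of $\eta$ meets only countably many atoms of $\alpha$. It satisfies
$I(F\alpha\mid F\eta)=I(\alpha\mid\eta)\circ F^{-1}$ and the chain rule
\[
 I(\alpha\vee\alpha'\mid\eta)=I(\alpha\mid\eta)+I(\alpha'\mid\alpha\vee\eta).
\]
If $\alpha_m\nearrow\alpha$, then $H(\alpha_m\mid\eta)\nearrow H(\alpha\mid\eta)$. If
$\cG_m\nearrow\cG$ and $H(\alpha\mid\cG_1)<\infty$, then
$H(\alpha\mid\cG_m)\searrow H(\alpha\mid\cG)$. For these facts see \cite{Ro}.

A partition $\eta$ is \textbf{sub-invariant} if $F^{-1}\eta\prec\eta$. We then write
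\[
 \eta_k=F^k\eta,\qquad \eta^+=\bigvee_{k\ge0}\eta_k,\qquad h(\eta)=H(\eta_1\mid\eta),
\]
so that $\eta_k$ increases with $k$. We call $\eta$ \textbf{generating} if $\eta^+$ is
the partition into points. For any partition $\cP$, let
$\cP^{[0,n)}=\bigvee_{0\le k<n}F^{-k}\cP$ and $\cP^-=\bigvee_{k\ge0}F^{-k}\cP$.

For functions on $X$ depending on an integer $n$, we write $A\lesssim B$ if
$\limsup_{n\to\infty}(A-B)/n\le0$ a.e., and $A\approx B$ if $A\lesssim B\lesssim A$. The
letters $J\le K$ denote nonnegative integers that depend on $n$ and are $O(n)$. By
Birkhoff's theorem, every $\psi\in L^1(\mu)$ satisfies
\begin{equation}\label{eq:birkhoff}
 \sum_{J\le k<K}\psi\circ F^{-k}\approx(K-J)\int\psi\,d\mu .
\end{equation}

\subsection{Conditioning reduces information}

\begin{lemma}\label{lem:compare}
For each $n$, let $(\alpha_k,\cH_k,\cG_k)$ be a finite sequence of triples of
partitions with $\cH_k\prec\cG_k$, $\alpha_k\vee\cG_k\prec\cG_{k+1}$, and
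$I(\alpha_k\mid\cH_k)<\infty$ a.e. Then
\[
 \sum_kI(\alpha_k\mid\cG_k)\lesssim\sum_kI(\alpha_k\mid\cH_k).
\]
\end{lemma}

\begin{proof}
Let $R_k(z)=\mu_z^{\cH_k}(\alpha_k(z))/\mu_z^{\cG_k}(\alpha_k(z))$. On an atom of
$\cG_k$ the measure $\mu_z^{\cH_k}$ is fixed, and $\mu_z^{\cG_k}$ is carried by
countably many atoms $A$ of $\alpha_k$. So the conditional expectation of $R_k$ given
$\cG_k$ is at most $\sum_A\mu_z^{\cH_k}(A)\le1$. The earlier ratios are
$\cG_k$-measurable, and hence $\int\prod_kR_k\,d\mu\le1$. By Markov's inequality and
Borel--Cantelli, $\sum_k\log R_k\le2\log n$ for all large $n$, almost everywhere.
\end{proof}

\begin{corollary}\label{cor:compare}
Let $\alpha$ be a finite partition. All partitions below may depend on $n$, except for
$\cG$ and $\cH$ in \textup{(b)}.
\begin{enumerate}
\item If $\cH\prec\cG$, $\alpha\prec\rho$, and $I(\rho\mid\cH)<\infty$, then
\[
 0\lesssim I(\alpha\mid\cH)-I(\alpha\mid\cG)\lesssim I(\rho\mid\cH)-I(\rho\mid\cG).
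\]
\item If $I(\cG\mid\cH)$ and $I(\cH\mid\cG)$ are finite, then
$I(\alpha\mid\cG)\approx I(\alpha\mid\cH)$.
\item If $\mu_z^\cH$ charges $S(z)$ atoms of $\alpha$, then
$I(\alpha\mid\cH)\lesssim\log S$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first inequality in (a) is the lemma with a single triple. By the chain rule, so is
the second: it says that $I(\rho\mid\alpha\vee\cG)\lesssim I(\rho\mid\alpha\vee\cH)$. For
(b), we have
$I(\alpha\mid\cH)\le I(\cG\mid\cH)+I(\alpha\mid\cG\vee\cH)\lesssim I(\alpha\mid\cG)$, and
symmetrically. For (c), apply Borel--Cantelli to $\int S^{-1}e^{I(\alpha\mid\cH)}d\mu=1$.
\end{proof}

\subsection{Entropy of sub-invariant partitions}

\begin{lemma}\label{lem:smb}
Let $\eta\prec\eta'$ be sub-invariant, with $h(\eta)$ and $h(\eta')$ finite.
\begin{enumerate}
\item $I(\eta_K\mid\eta_J)\approx(K-J)h(\eta)$.
\item If $\eta$ is generating, then $I(\eta_K\mid\eta'_J)\approx(K-J)h(\eta')$.
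Moreover $h(\eta')\le h(\eta)$, with equality if $I(\eta'\mid\eta)<\infty$ a.e.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the chain rule and \eqref{eq:birkhoff}. Applied to $\eta'$, it gives the
upper bound in (b), as $\eta_K\prec\eta'_K$. For the lower bound, fix $L$ and put
$K'=\max\{J,K-L\}$. The chain rule gives
\[
 I(\eta_K\mid\eta'_J)\ge I(\eta'_{K'}\mid\eta'_J)
 -\sum_{J\le k<K'}I(\eta'_{k+1}\mid\eta'_k\vee\eta_K).
\]
The first term on the right is $\approx(K-J)h(\eta')$. By Lemma~\ref{lem:compare} with
$\cH_k=\eta'_k\vee\eta_{k+L}$ and by \eqref{eq:birkhoff}, the sum is
$\lesssim(K-J)H(\eta'_1\mid\eta'\vee\eta_L)$. This entropy tends to $0$ as $L\to\infty$,
because $\eta$ is generating. The last assertion now follows from
\[
 I(\eta_n\mid\eta')\lesssim I(\eta_n\mid\eta)\le I(\eta'\mid\eta)+I(\eta_n\mid\eta').\qedhere
\]
\end{proof}

For sub-invariant $\eta$ and $H(\cP)<\infty$, the sequence $H(\cP^{[0,n)}\mid\eta)$ is
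subadditive. Put
\[
 h(\cP\mid\eta)=\lim_n\tfrac1nH(\cP^{[0,n)}\mid\eta)=\inf_n\tfrac1nH(\cP^{[0,n)}\mid\eta),
 \qquad h_\mu(F\mid\eta)=\sup_{\cP\text{ finite}}h(\cP\mid\eta).
\]

\begin{lemma}\label{lem:refine}
If $h(\eta)<\infty$ and $H(\cP)<\infty$, then
$h(\eta\vee\cP^-)=h(\eta)+h(\cP\mid\eta^+)$. In particular, $h(\eta\vee\cP^-)=h(\eta)$ if
$\eta$ is generating.
\end{lemma}

\begin{proof}
Expanding $H(\eta_n\vee F^n\cP^{[0,n)}\mid\eta)$ by the chain rule in two ways gives
\[
 \sum_{k=0}^{n-1}H\bigl(\eta_1\vee F\cP\mid\eta\vee\cP^{[0,k)}\bigr)
 =nh(\eta)+H(\cP^{[0,n)}\mid\eta).
\]
The summands tend to $h(\eta\vee\cP^-)$, so $h(\eta\vee\cP^-)=h(\eta)+h(\cP\mid\eta)$.
Replacing $\eta$ by $\eta_L$ changes $H(\cP^{[0,n)}\mid\eta)$ by at most $LH(\cP)$, so
$h(\cP\mid\eta)=h(\cP\mid\eta_L)$. Exchanging the infima over $n$ and $L$ shows that this
equals $h(\cP\mid\eta^+)$.
\end{proof}

The \textbf{refinement entropy} $\hR(\zeta)$ of a sub-invariant partition $\zeta$ is the
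supremum of $h(\eta)$ over sub-invariant $\eta\succ\zeta$. Given such an $\eta$, take
finite partitions $\cP_m\nearrow\eta$. Then
$h(\eta)=\lim_mH(\zeta\vee\cP_m\mid F^{-1}\eta)\le\sup_mh(\zeta\vee\cP_m^-)$. So if
$h(\zeta)<\infty$, Lemma~\ref{lem:refine} gives
\begin{equation}\label{eq:ref}
 \hR(\zeta)=\sup_{\cP\text{ finite}}h(\zeta\vee\cP^-)=h(\zeta)+h_\mu(F\mid\zeta^+).
\end{equation}

\section{Results for abstract skew extensions}\label{sec:skew}

\subsection{Setting and standing hypotheses}
Let $(\widehat\Omega,\hat\nu,\hat\theta)$ be an ergodic measure-preserving system on a
standard space, and let $\tau\colon(\Omega,\nu,\theta)\to(\widehat\Omega,\hat\nu,\hat\theta)$
be its natural extension. Let $f_\omega\in\Diff^{1+\beta}(M)$ be a measurable function of
$\tau\omega$ with
\begin{equation}\tag{L1}\label{L1}
 \log^+\|f_\omega\|_{C^{1+\beta}},\ \log^+\|f_\omega^{-1}\|_{C^{1+\beta}}\in L^1(\nu).
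\end{equation}
On $X=\Omega\times M$ let $F(\omega,x)=(\theta\omega,f_\omega x)$. Let $\mu$ be an ergodic
$F$-invariant probability measure over $\nu$, and let $\hat\mu$ be its image in
$\widehat\Omega\times M$. For $z=(\omega,x)$ and $k\in\Z$ we write
$F^kz=(\theta^k\omega,x_k)$, with $x_k=f_\omega^{(k)}x$, and likewise $x'_k$ for a point $z'$.

Let $\cF$, $\cC$, and $\xi^0$ be the partitions of $X$ according to the value of $\omega$,
of $\tau\omega$, and of $(\tau\omega,x)$. They are sub-invariant, and $\cC^+=\cF$. Points in
one atom of $\cC$ are moved by the same maps at all future times. Partitions of $M$ are
also regarded as partitions of $X$. If finite partitions $\cP_m$ of $M$ increase to
points, then the usual bound
$h(\cP\mid\cF)\le h(\cP_m\mid\cF)+H(\cP\mid\cP_m\vee\cF)$ shows that
\begin{equation}\label{eq:KS}
 h(\cP_m\mid\cF)\to h_\mu(F\mid\cF).
\end{equation}

By Oseledets' theorem there are numbers $\lambda_1<\dots<\lambda_p$ and a measurable
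invariant splitting $T_xM=\bigoplus_jE^j(z)$, with $\dim E^j=m_j$, such that
$\frac1k\log|D_xf^{(k)}_\omega v|\to\lambda_j$ as $k\to\pm\infty$ for $0\ne v\in E^j(z)$. Let
$s\ge0$ be the number of negative $\lambda_j$. Put $W^0(z)=\xi^0(z)$ and
\[
 W^i(z)=\Bigl\{z'\in\cC(z):\limsup_{k\to\infty}\tfrac1k\log d(x_k,x'_k)\le\lambda_i\Bigr\},
 \qquad1\le i\le s.
\]
Call a partition \textbf{subordinate} to $W^i$ if, off a null set, each atom lies in one
set $W^i(z)$ and each such set meets only countably many atoms. This includes the
partitions used in \cite{BRH}. Those are lifted from $\widehat\Omega\times M$, and their
atoms contain open subsets of stable manifolds, which are second countable.

\subsection{Main theorem}
The following is \cite[Thm.~4.18]{BRH}, together with Proposition~4.8, Claim~4.9, and
Proposition~4.12 of that paper.

\begin{theorem}\label{thm:main}
Assume \eqref{L1}. Let $\zeta\succ\cC$ be sub-invariant with $h(\zeta)<\infty$.
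\begin{enumerate}
\item For $1\le i\le s$ there is a number $\dim^i(\mu\mid\zeta)$ such that, for every
$\xi^i$ subordinate to $W^i$ and $\mu$-a.e.\ $z=(\omega,x)$,
\[
 \lim_{r\to0}\frac{\log\mu_z^{\zeta\vee\xi^i}\bigl(\Omega\times B(x,r)\bigr)}{\log r}
 =\dim^i(\mu\mid\zeta).
\]
\item With $\dim^0=0$ and $\gamma^i(\mu\mid\zeta)=\dim^i(\mu\mid\zeta)-\dim^{i-1}(\mu\mid\zeta)$,
\[
 \hR(\zeta)=h(\zeta\vee\xi^0)+\sum_{i=1}^s|\lambda_i|\,\gamma^i(\mu\mid\zeta).
\]
\item If $\zeta'\succ\zeta$ is sub-invariant, then $h(\zeta')<\infty$ and
$0\le\gamma^i(\mu\mid\zeta')\le\gamma^i(\mu\mid\zeta)\le m_i$.
\end{enumerate}
\end{theorem}

\subsection{Entropy formulas and the invariance principle}
Let $\hat\mu_\omega$ be the fiber measures of $\hat\mu$. The Furstenberg entropy and the
transverse entropy of \cite{BRH} are
\[
 \hF=\int\KL\bigl((f_\omega)_*\hat\mu_\omega\,\|\,\hat\mu_{\hat\theta\omega}\bigr)\,d\hat\nu(\omega),
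 \qquad
 \hT=\sup_{\xi\prec\xi^0}H(\xi\mid F^{-1}\xi^-\vee\cC).
\]
Write $\gamma^i(\mu)=\gamma^i(\mu\mid\cF)$. When $h(\cC)<\infty$, which is hypothesis (H) of
\cite{BRH}, write $\gamma^i(\hat\mu)=\gamma^i(\mu\mid\cC)$.

\begin{corollary}[{\cite[Thms.~4.13--4.15]{BRH}}]\label{cor:furst}
Under \eqref{L1}, we have $h_\mu(F\mid\cF)=\sum_{i\le s}|\lambda_i|\gamma^i(\mu)$. If also
$h(\cC)<\infty$, then $\hT=\sum_{i\le s}|\lambda_i|\gamma^i(\hat\mu)$ and
\[
 \hF=\hT-h_\mu(F\mid\cF)=\sum_{i=1}^s|\lambda_i|\bigl(\gamma^i(\hat\mu)-\gamma^i(\mu)\bigr).
\]
In particular, $(f_\omega)_*\hat\mu_\omega=\hat\mu_{\hat\theta\omega}$ a.e.\ if and only if
$\gamma^i(\hat\mu)=\gamma^i(\mu)$ for all $i\le s$.
\end{corollary}

\begin{proof}
Since $h(\cF)=h(\cF\vee\xi^0)=0$, the first formula is Theorem~\ref{thm:main}(b) for
$\zeta=\cF$, combined with \eqref{eq:ref}. Now let $h(\cC)<\infty$. We have
$\xi^0=\cC\vee F^{-1}\xi^0$, so $h(\xi^0)=H(\cC\mid F^{-1}\xi^0)$. For $\xi\prec\xi^0$,
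\[
 H(\xi\mid F^{-1}\xi^-\vee\cC)=h(\cC\vee\xi^-)-H\bigl(\cC\mid F^{-1}(\cC\vee\xi^-)\bigr)
 \le\hR(\cC)-h(\xi^0).
\]
By Lemma~\ref{lem:refine}, \eqref{eq:ref}, and \eqref{eq:KS}, this bound is approached along
$\xi=\cP_m$. Thus $\hT=\hR(\cC)-h(\xi^0)$, and the theorem for $\zeta=\cC$ gives the second
formula.

The law of $x_1$ given $\cC$ is $(f_\omega)_*\hat\mu_\omega$, and its law given $F^{-1}\cC$ is
$\hat\mu_{\hat\theta\omega}$. As $I(\cC\mid F^{-1}\cC)<\infty$, Bayes' formula shows that the
first has a density with respect to the second, whose logarithm at $x_1$ is
$I(\cC\mid F^{-1}\cC)-I(\cC\mid F^{-1}\xi^0)$. Hence $\hF=h(\cC)-h(\xi^0)$, which equals
$\hT-h_\mu(F\mid\cF)$ by \eqref{eq:ref}. The last assertion follows from
Theorem~\ref{thm:main}(c), since $\cC\prec\cF$.
\end{proof}

\subsection{Contracting systems and projected measures}\label{sec:special}

\begin{theorem}[{\cite[Thm.~4.20]{BRH}}]\label{thm:proj}
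Assume \eqref{L1}, $h(\cC)<\infty$, and $\lambda_p<0$.
\begin{enumerate}
\item Almost every $\hat\mu_\omega$ is exact dimensional, of dimension $\dim^s(\mu\mid\cC)$.
\item Suppose that $\cC=\cR^-$, where $H(\cR)<\infty$ and $f_\omega$ is constant on the atoms
of $\cR$. Then the projection of $\mu$ to $M$ is exact dimensional, of the same dimension.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:iid} is the case $\hat\mu=\nu_0^\N\times\mu_0$ of the results of this
section, for which $h(\cC)=H(\nu_0)$ and $\hat\mu_\omega=\mu_0$. For Theorem~\ref{thm:ifs}, let
$\mu$ be the lift of the shift-invariant measure to the graph of the coding map, and let
$\cR$ be the partition by the zeroth symbol. The proofs below use $M$ only through a
compact neighborhood of the orbits, and the bounds \eqref{L1} on that neighborhood. They
therefore apply unchanged with $M$ replaced by a large closed ball around the attractor,
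and Theorem~\ref{thm:proj}(b) gives the result.

\section{Preparatory constructions}\label{sec:prep}

Fix $\zeta$ as in Theorem~\ref{thm:main}. Put $\sigma_i=|\lambda_i|$ for $1\le i\le s$, and put
$\sigma_{s+1}=0$ and $\sigma_0=\sigma_1+1$. For $0\le i\le s$ let
$\chi_i=(\sigma_i+\sigma_{i+1})/2$. We take $\e>0$ so small that
\[
 \sigma_{i+1}+3\e<\chi_i<\sigma_i-3\e\qquad(0\le i\le s).
\]
Balls are closed, and $C$ denotes a constant that may change from line to line.

\subsection{Cubes with thin boundaries}

\begin{lemma}\label{lem:grid}
There are $N\ge1$ and finite partitions $\cD_t$ of $M$, increasing with $t\ge0$, such that:
\begin{enumerate}
\item the atoms of $\cD_t$ have diameter at most $e^{-t}$, and a set of diameter at most $r$
meets at most $C(1+re^t)^N$ of them;
\item $\mu\{z:B(x,re^{-t})\not\subset\cD_t(x)\}\le C(1+t)^2\sqrt r$ for all $r>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
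Embed $M$ in $\R^N$ so that $d(x,y)\le|x-y|_\infty\le Cd(x,y)$. Let $\cD_t$ be cut out by the
dyadic grid of side $2^{-\ell}$, where $\ell=\lceil t/\log2\rceil$, translated by a vector
$y\in[0,1)^N$ that does not depend on $t$. Then (a) holds. Let $2^{-\ell}\delta_\ell(x)$ be the
distance from $x$ to the faces of this grid. The integral $\int\delta_\ell(x)^{-1/2}\,dy$ is
finite and independent of $x$ and $\ell$. So we can choose $y$ with
$\sum_\ell(1+\ell)^{-2}\int\delta_\ell^{-1/2}\,d\mu<\infty$, and (b) is Markov's inequality.
\end{proof}

We draw three consequences. First, by Borel--Cantelli, for a.e.\ $z$ and all large $n$,
\begin{equation}\label{eq:balls}
 B(x,n^{-8}e^{-n})\subset\cD_n(x)\subset B(x,e^{-n}).
\end{equation}
So the pointwise dimension at $x$ of the projection of $\mu_z^\eta$ to $M$ equals
$\lim\frac1nI(\cD_n\mid\eta)(z)$ whenever this limit exists.

Second, for each $\chi>0$ there is an integrable $b\colon X\to[0,\infty)$ such that
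\begin{equation}\label{eq:thin}
 B\bigl(x_k,e^{-b(z)-(\chi+\e)k}\bigr)\subset\cD_{\chi k}(x_k)\qquad\text{for all }k\ge0.
\end{equation}
Indeed, the set where this fails for a constant $b$ has measure at most
$\sum_kC(1+\chi k)^2e^{-(b+\e k)/2}=O(e^{-b/2})$.

Third, $h(\cD_t\mid\cF)\le H(F^{-1}\cD_t\mid\cD_t\vee\cF)\le\int\log\bigl(C(1+\Lip f_\omega)^N\bigr)d\nu$
for every $t$. By \eqref{eq:KS} we get $h_\mu(F\mid\zeta^+)\le h_\mu(F\mid\cF)<\infty$, so
$\hR(\zeta)<\infty$ by \eqref{eq:ref}. Thus \emph{every sub-invariant $\eta\succ\zeta$ has
$h(\eta)<\infty$}, which we use without further comment.

\subsection{Lyapunov norms and the cone estimate}
Call a measurable $q\colon X\to[0,\infty)$ \textbf{tempered} if $q\circ F-q\in L^1(\mu)$. In that
case $q(F^kz)=o(|k|)$ a.e., since $q(F^kz)/k$ converges by Birkhoff's theorem and the limit is
zero by recurrence.

For $v\in T_xM$ with components $v^j\in E^j(z)$, define
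\[
 \|v\|_z=\max_j\|v^j\|_z,\qquad
 \|v^j\|_z=p\sup_{k\in\Z}e^{-\lambda_jk-\e|k|}\,|D_xf_\omega^{(k)}v^j| .
\]
We usually omit the subscript $z$. On $E^j$, the derivative $D_xf_\omega$ multiplies norms by a
factor between $e^{\lambda_j-\e}$ and $e^{\lambda_j+\e}$. We have
$|v|\le\|v\|_z\le e^{c(z)}|v|$, where $c(z)$ is the least such constant. The function $c$ is
tempered, because $|c\circ F-c|\le C+\log^+\|Df_\omega\|+\log^+\|Df_\omega^{-1}\|$.

Let $g_z=\exp_{x_1}^{-1}\circ f_\omega\circ\exp_x$. By \eqref{L1} there is $C_\omega\ge1$, with
$\log C_\omega$ integrable, such that on the ball $|v|\le1/C_\omega$ the map $g_z$ is defined,
$\exp_x$ is $2$-bi-Lipschitz, and $|D_vg_z-D_xf_\omega|\le C_\omega|v|^\beta$. Fix $0<\delta<1$ so
small that $\delta\le e^{-\sigma_0}(e^{-\e}-e^{-2\e})$, and define the tempered function
\[
 a=c+\beta^{-1}\bigl(c\circ F+\log(C_\omega/\delta)\bigr).
\]
For $|v|,|v'|\le e^{-a(z)}$, the mean value inequality gives
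\begin{equation}\label{eq:linear}
 \|g_zv-g_zv'-D_xf_\omega(v-v')\|_{Fz}\le\delta\|v-v'\|_z .
\end{equation}
Say that $z'\in\cC(z)$ is \textbf{confined at $z$} if $d(x_k,x'_k)\le e^{-a(F^kz)}$ for all $k\ge0$.
Its \textbf{coordinates} $v_k=\exp_{x_k}^{-1}x'_k$ then satisfy $v_{k+1}=g_{F^kz}v_k$ and
$\|v_k\|\le1$. The point $z$ itself has coordinates $0$. We write $u^{\le j}$ and $u^{>j}$ for the
components of a vector $u$ in $E^1\oplus\dots\oplus E^j$ and in the sum of the remaining spaces.

\begin{lemma}\label{lem:cone}
Let $u_k$ be the difference of the coordinates of two points confined at $z$. Let $0\le j\le s$ and
$l\ge0$.
\begin{enumerate}
\item If $\|u_l^{>j}\|=\|u_l\|$, which is always so for $j=0$, then
$\|u_l\|\le e^{(\sigma_{j+1}+2\e)(k-l)}\|u_k\|$ for all $k\ge l$.
\item Otherwise, $\|u_l\|\le e^{-(\sigma_j-2\e)l}\|u_0\|$.
\end{enumerate}
If $|u_k|=O(e^{-\chi k})$ for some $\chi>\sigma_{j+1}+2\e$, then case \textup{(a)} occurs only when
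$u_l=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:linear} and the choice of $\delta$, we always have
$\|u_{k+1}^{\le j}\|\le e^{-\sigma_j+2\e}\|u_k\|$. If $\|u_k^{>j}\|=\|u_k\|$, then also
\[
 \|u_{k+1}^{>j}\|\ge e^{-\sigma_{j+1}-2\e}\|u_k\|\ge\|u_{k+1}^{\le j}\| .
\]
So the condition in (a) persists forward in time, and (a) follows. If it fails at time $l$, then it
fails at all times $k\le l$. At those times $\|u_k\|=\|u_k^{\le j}\|$, and (b) follows. For the last
assertion, let $k\to\infty$ in (a) and use $\|u_k\|\le e^{o(k)}|u_k|$.
\end{proof}

\subsection{Sub-invariant partitions subordinate to stable sets}
For $\chi>0$ define
\[
 \cQ[\chi]=\bigvee_{k\ge0}F^{-k}\cD_{\chi k},\qquad\eta[\chi]=\zeta\vee\cQ[\chi].
\]
Because $\cD_t$ increases with $t$, these partitions are sub-invariant and increase with $\chi$. Also
\begin{equation}\label{eq:coarse}
 \cD_{\chi K}\prec\eta[\chi]_K\qquad(K\ge0).
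\end{equation}
Together with $\cC^+=\cF$, this shows that $\eta[\chi]$ is generating.

\begin{lemma}\label{lem:subordinate}
If $0\le i\le s$ and $\sigma_{i+1}<\chi<\sigma_i$, then $\cC\vee\cQ[\chi]$ is subordinate to $W^i$. For
$i=0$ it equals $\xi^0$.
\end{lemma}

\begin{proof}
The statement does not involve $\e$, so we may assume $\sigma_{i+1}+2\e<\chi<\sigma_i-\e$. Let
$z'\in(\cC\vee\cQ[\chi])(z)$ with $x'\ne x$. Then $d(x_k,x'_k)\le e^{-\chi k}$ for all $k\ge0$. Since $a$ is
tempered, $F^kz'$ is confined at $F^kz$ for some $k$. Apply Lemma~\ref{lem:cone} with $j=i$ to these two
points. Case (a) never occurs. Hence $i\ge1$, and (b) gives
$\limsup\frac1k\log d(x_k,x'_k)\le\lambda_i+2\e$. Letting $\e\to0$, we get $z'\in W^i(z)$.

Conversely, if $z'\in W^i(z)$, then \eqref{eq:thin} gives $x'_k\in\cD_{\chi k}(x_k)$ for all large $k$. This
leaves only countably many possibilities for the atom $\cQ[\chi](z')$. Finally,
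$\cC\vee\cQ[\chi]\prec\xi^0$, which gives the assertion for $i=0$.
\end{proof}

For $0\le i\le s$ put
\[
 \eta^i=\eta[\chi_i],\qquad h_i=h(\eta^i).
\]
Thus $\eta^s\prec\dots\prec\eta^0=\zeta\vee\xi^0$. If $\xi$ and $\xi'$ are both subordinate to $W^i$, then
$I(\zeta\vee\xi\mid\zeta\vee\xi')<\infty$. So Lemma~\ref{lem:smb}(b) gives
\begin{equation}\label{eq:steps}
 h_0\le h_1\le\dots\le h_s,\qquad h(\eta[\chi])=h_i\quad\text{for }\sigma_{i+1}<\chi<\sigma_i,
\end{equation}
and Corollary~\ref{cor:compare}(b) gives, for every $\xi^i$ subordinate to $W^i$,
\begin{equation}\label{eq:anyxi}
 I(\cD_n\mid\zeta\vee\xi^i)\approx I(\cD_n\mid\eta^i).
\end{equation}

\subsection{A partition adapted to the norms}

\begin{lemma}\label{lem:mane}
For every tempered $q$ there is a partition $\cP$ with $H(\cP)<\infty$ such that $d(x,x')\le e^{-q(z)}$ for
a.e.\ $z$ and all $z'\in(\cC\vee\cP^-)(z)$.
\end{lemma}

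\begin{proof}
Choose $q_0$ so that $\Lambda=\{q\le q_0\}$ has positive measure, and let
$\phi=|q\circ F-q|+\log^+\Lip f_\omega^{-1}$. For $z\in\Lambda$, let $T(z)$ be the first return time to
$\Lambda$ under $F^{-1}$, and put $\ell(z)=\lceil q_0+\sum_{j=1}^{T(z)}\phi(F^{-j}z)\rceil$. Put $\ell=0$ off
$\Lambda$. By Kac's lemma, $\ell$ is integrable. Let $\cP$ record the integer $\ell(z)$ and the cube
$\cD_{\ell(z)}(x)$. An integrable $\N$-valued function has finite entropy, and $\#\cD_\ell\le Ce^{N\ell}$, so
$H(\cP)<\infty$.

Given $z$, let $k\ge0$ be least with $F^kz\in\Lambda$. Then $\ell(F^kz)\ge q_0+\sum_{0\le j<k}\phi(F^jz)$. For
$z'\in(\cC\vee\cP^-)(z)$ we have $d(x_k,x'_k)\le e^{-\ell(F^kz)}$. Pulling back $k$ steps,
\[
 -\log d(x,x')\ge q_0+\sum_{0\le j<k}|q(F^{j+1}z)-q(F^jz)|\ge q(z).\qedhere
\]
\end{proof}

Fix an integrable $b$ that satisfies \eqref{eq:thin} for each of $\chi_0,\dots,\chi_s$. Let $\cP$ be given by
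Lemma~\ref{lem:mane} for $q=a+b$; any finer partition of finite entropy serves as well. Put
\[
 \cA^{s+1}=\zeta\vee\cP^-,\qquad\cA^i=\eta^i\vee\cP^-\quad(0\le i\le s),\qquad h_{s+1}=h(\cA^{s+1}).
\]
These depend on $\e$, but $h(\cA^i)=h_i$ for $i\le s$ by Lemma~\ref{lem:refine}. Since $\cA^{s+1}$ is
sub-invariant and $a\ge c$, every $z'\in\cA^{s+1}(z)$ is confined at $z$, and its coordinates satisfy
$\|v_0\|\le e^{-b(z)}$.

\subsection{What a small cube determines}
Let $\cQ^{j,L}=\bigvee_{l=0}^LF^{-l}\cD_{\chi_jl}$, a finite partition that increases to $\cQ[\chi_j]$ as
$L\to\infty$. Put $T_0=0$ and
\[
 T_j=\frac1{\sigma_j+3\e}\qquad(1\le j\le s+1).
\]

\begin{lemma}\label{lem:cube}
Fix $L$. For a.e.\ $z$ and all large $n$,
\[
 (\cA^{s+1}_k\vee\cD_n)(z)\subset(F^k\cQ^{j,L})(z)
 \qquad\text{whenever }0\le j\le s\text{ and }L\le k\le T_{j+1}n.
\]
\end{lemma}

\begin{proof}
Let $z'$ lie in the set on the left, and put $w=F^{-k}z$. Then $F^{-k}z'$ is confined at $w$. Its coordinates
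satisfy $\|v_0\|\le e^{-b(w)}$ and $\|v_k\|\le e^{c(z)-n}$. For $l\le L$, Lemma~\ref{lem:cone} gives
\[
 d(x_{l-k},x'_{l-k})\le\|v_l\|\le
 \max\bigl\{e^{-b(w)-(\chi_j+\e)l},\ e^{c(z)-n+(\sigma_{j+1}+2\e)k}\bigr\}.
\]
Since $k\le T_{j+1}n$, the second entry is at most $e^{c(z)-\e T_1n}$. Also $b(F^{-k}z)=o(n)$ uniformly in
$k\le T_{s+1}n$. So for large $n$, independently of $j$, $k$, $l$, and $z'$, the first entry is the larger. Now
\eqref{eq:thin} at $w$ gives $x'_{l-k}\in\cD_{\chi_jl}(x_{l-k})$ for all $l\le L$.
\end{proof}

\section{Ledrappier--Young by the chain rule}\label{sec:proof}

\subsection{Key (in)equalities and proof of Theorem~\ref{thm:main}}
For $t\ge0$ and $0\le i\le s$, put $J=\lfloor tn\rfloor$ and
\[
 \Delta_i(t)=\sum_{j=1}^i(h_j-h_{j-1})\Bigl(\frac1{\sigma_j}-t\Bigr)^+ .
\]
We will prove the following, for $1\le i\le s$.
\begin{enumerate}[label=\textup{(\Roman*)},leftmargin=3em]
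\item $I(\cD_n\mid\eta^i_J)\lesssim n\Delta_i(t)$.
\item $I(\cD_n\mid\eta^i_J)\gtrsim n\Delta_i(t)$.
\item $h_s=\hR(\zeta)$.
\item $h_i-h_{i-1}\le m_i\sigma_i$.
\end{enumerate}

These imply the theorem. By \eqref{eq:balls} and \eqref{eq:anyxi}, (I) and (II) with $t=0$ give part (a), with
$\dim^i(\mu\mid\zeta)=\Delta_i(0)$. Thus
\[
 \gamma^i(\mu\mid\zeta)=(h_i-h_{i-1})/\sigma_i .
\]
Since $h_0=h(\zeta\vee\xi^0)$, part (b) is (III). The bounds $0\le\gamma^i\le m_i$ are \eqref{eq:steps} and (IV).
For $t=1/\chi_{i-1}$, only the last term of $\Delta_i(t)$ survives, so
\begin{equation}\label{eq:transverse}
 I(\cD_n\mid\eta^i_J)\approx n(1-t\sigma_i)\,\gamma^i(\mu\mid\zeta),\qquad1-t\sigma_i>0 .
\end{equation}
Passing from $\zeta$ to $\zeta'$ refines $\eta^i_J$. So Lemma~\ref{lem:compare} gives
$\gamma^i(\mu\mid\zeta')\le\gamma^i(\mu\mid\zeta)$, which completes part (c).

\subsection{Proof of (I)}
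Let $\eta=\eta[\chi]$, and let $\eta'\succ\eta$ be sub-invariant. Put $K=\max\{J,\lceil n/\chi\rceil\}$, so that
$\cD_n\prec\eta_K$ by \eqref{eq:coarse}. Corollary~\ref{cor:compare}(a) and Lemma~\ref{lem:smb} give
\begin{equation}\label{eq:upper}
\begin{aligned}
 0\lesssim I(\cD_n\mid\eta_J)-I(\cD_n\mid\eta'_J)
 &\lesssim I(\eta_K\mid\eta_J)-I(\eta_K\mid\eta'_J)\\
 &\approx n(1/\chi-t)^+\bigl(h(\eta)-h(\eta')\bigr).
\end{aligned}
\end{equation}
Take $\chi_i<\chi<\sigma_i$, and apply this to the pairs $\eta^i\prec\eta[\chi]$ and $\eta[\chi]\prec\eta^{i-1}$. By
\eqref{eq:steps},
\[
 I(\cD_n\mid\eta^i_J)\lesssim I(\cD_n\mid\eta^{i-1}_J)+n(1/\chi-t)^+(h_i-h_{i-1}).
\]
Let $\chi\to\sigma_i$. Since $I(\cD_n\mid\eta^0_J)=0$, (I) follows by induction on $i$. \qed

\smallskip
Applied to the pair $\eta^i\prec\cA^i$, which have the same entropy, \eqref{eq:upper} also gives
\begin{equation}\label{eq:adapted}
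 I(\cD_n\mid\eta^i_J)\approx I(\cD_n\mid\cA^i_J)\qquad(1\le i\le s).
\end{equation}

\subsection{Key proposition and proof of (II) and (III)}

\begin{proposition}\label{prop:key}
For $1\le i\le s+1$ and $t\ge0$,
\[
 I(\cD_n\mid\cA^i_J)\gtrsim n\sum_{j=1}^i(h_j-h_{j-1})(T_j-t)^+ .
\]
\end{proposition}

\begin{proof}
There is nothing to prove if $t\ge T_i$. By Lemma~\ref{lem:compare}, the case $t=0$ follows from the case $t>0$ by
letting $t\to0$. So let $0<t<T_i$. Write $\eta=\cA^i$ and $K=\lfloor T_in\rfloor$. The chain rule and
Lemma~\ref{lem:smb}(a) give
\begin{equation}\label{eq:saving}
\begin{aligned}
 I(\cD_n\mid\eta_J)&\ge I(\eta_K\mid\eta_J)-I(\eta_K\mid\eta_J\vee\cD_n)\\
 &\approx(K-J)h_i-\sum_{J\le k<K}I(\eta_{k+1}\mid\eta_k\vee\cD_n).
\end{aligned}
\end{equation}

Fix $L$. For $J\le k<K$, let $j(k)<i$ be the index $j$ with $T_jn\le k<T_{j+1}n$, and put
\[
 \cH_k=\eta_k\vee F^k\cQ^{j(k),L},\qquad\cG_k=\cD_n\vee\cH_J\vee\dots\vee\cH_k .
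\]
Then $\cG_k$ is obtained from $\eta_k\vee\cD_n$ by joining a finite partition. For a.e.\ $z$ and large $n$ we have
$J\ge L$, and Lemma~\ref{lem:cube} shows that $\cG_k(z)=(\eta_k\vee\cD_n)(z)$ for all $J\le k<K$. The two partitions
therefore have the same conditional measure at $z$. Applying Lemma~\ref{lem:compare} with $\alpha_k=\eta_{k+1}$, we get
\[
 \sum_kI(\eta_{k+1}\mid\eta_k\vee\cD_n)\approx\sum_kI(\eta_{k+1}\mid\cG_k)
 \lesssim\sum_kI(\eta_{k+1}\mid\cH_k)=\sum_k\psi_{j(k)}\circ F^{-k},
\]
where $\psi_j=I(\eta_1\mid\eta\vee\cQ^{j,L})$. For $j<i$ we have $\eta\vee\cQ[\chi_j]=\cA^j$. Hence, as $L\to\infty$,
\[
 \int\psi_j\,d\mu\ \searrow\ H(\eta_1\mid\cA^j)\le h(\cA^j)=h_j .
\]
Apply \eqref{eq:birkhoff} on each of the blocks where $j(k)$ is constant, and then let $L\to\infty$. From
\eqref{eq:saving} we obtain
\[
 I(\cD_n\mid\eta_J)\gtrsim n\sum_{j=0}^{i-1}(h_i-h_j)\bigl((T_{j+1}-t)^+-(T_j-t)^+\bigr).
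\]
Summation by parts turns this into the stated bound.
\end{proof}

For (II), combine the proposition with \eqref{eq:adapted} and let $\e\to0$.

For (III), take $i=s+1$ and $t=0$. By Corollary~\ref{cor:compare}(c), $I(\cD_n\mid\cA^{s+1})\lesssim Nn$. The terms
with $j\le s$ in the proposition are nonnegative, and $T_{s+1}=1/(3\e)$. Therefore $h_{s+1}-h_s\le3N\e$. We may
choose $\cP$ to refine any given finite partition $\cP'$, and then Lemma~\ref{lem:refine} gives
\[
 h(\zeta\vee(\cP')^-)\le h_{s+1}\le h_s+3N\e .
\]
As $\e$ and $\cP'$ are arbitrary, \eqref{eq:ref} gives $\hR(\zeta)\le h_s$. The reverse inequality holds by
definition. \qed

\subsection{Proof of (IV)}
Let $t=1/\chi_{i-1}$. We count the cubes of $\cD_n$ that meet $\cA^i_J(z)$. Take two points of this atom. Their images
under $F^{-J}$ lie in $\cA^i(F^{-J}z)$, so they are confined at $F^{-J}z$. The difference $u_k$ of their coordinates
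satisfies $\|u_0\|\le2$ and $|u_k|\le2e^{-\chi_ik}$. Put $u=u_J\in T_xM$, and suppose that $u\ne0$.
Lemma~\ref{lem:cone} with $j=i$ gives
\[
 \|u^{>i}\|<\|u\|\le R:=2e^{-(\sigma_i-2\e)J}.
\]
Now apply the lemma with $j=i-1$. In case (a) we have $\|u^{>i-1}\|=\|u\|$, and so $\|u\|=\|u^i\|$. In case (b) we have
$\|u\|\le2e^{-\chi_{i-1}J}\le Ce^{-n}$. Thus
\[
 \|u\|\le\max\{\|u^i\|,Ce^{-n}\}.
\]
The $E^i$-components of the points of the atom lie in a ball of radius $R\ge e^{-n}$ in an $m_i$-dimensional normed
space. Cut this ball into at most $C(Re^n)^{m_i}$ sets of diameter at most $e^{-n}$. Each corresponding part of the
atom projects to a set of diameter at most $Ce^{-n}$ in $M$, and so meets a bounded number of cubes. By
Corollary~\ref{cor:compare}(c),
\[
 I(\cD_n\mid\cA^i_J)\lesssim nm_i(1-t\sigma_i+2\e t).
\]
Compare this with \eqref{eq:transverse} and \eqref{eq:adapted}, and let $\e\to0$. This proves (IV) and completes the
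proof of Theorem~\ref{thm:main}. \qed

\subsection{Addendum: proof of Theorem~\ref{thm:proj}}
Here $s=p$, and we take $\zeta=\cC$. By \eqref{eq:linear}, $\|g_zv\|\le e^{-(\chi_s+\e)}\|v\|$ whenever
$|v|\le e^{-a(z)}$. Let $y\in M$ and $K\le\infty$, and suppose that
\begin{equation}\label{eq:start}
 e^{c(z)-(\chi_s+\e)k}d(x,y)\le e^{-a(F^kz)}\qquad(0\le k<K).
\end{equation}
Then, by induction on $k$,
\begin{equation}\label{eq:contract}
 d(x_k,f_\omega^{(k)}y)\le e^{c(z)-(\chi_s+\e)k}d(x,y)\qquad(0\le k\le K).
\end{equation}

(a) Since $a$ is tempered, \eqref{eq:start} holds with $K=\infty$ for all $y$ near $x$. By \eqref{eq:contract} and
\eqref{eq:thin}, the atom $\eta^s(z)$ contains all points of $\cC(z)$ that lie over some ball around $x$. For a.e.\ $z$
this ball has positive $\hat\mu_\omega$-measure, so $I(\eta^s\mid\cC)<\infty$. By Corollary~\ref{cor:compare}(b),
$I(\cD_n\mid\cC)\approx I(\cD_n\mid\eta^s)\approx n\dim^s(\mu\mid\cC)$.

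(b) Put $K=\lceil n/\chi_s\rceil$ and $\rho=F^K(\cR^{[0,K)}\vee\cD_{\e K})$. If $z'\in\rho(z)$, then
$d(x_{-K},x'_{-K})\le e^{-\e K}$, and these two points are moved by the same maps for $K$ steps. Along this orbit
segment $a$ and $c$ are $o(K)$. So for large $n$, \eqref{eq:start} holds at $F^{-K}z$, and \eqref{eq:contract} gives
$d(x,x')\le e^{-n-\e K}$. By \eqref{eq:balls}, $\rho(z)\subset\cD_n(z)$. The Shannon--McMillan--Breiman theorem for
$F^{-1}$ and $\cR$ states that $I(F^K\cR^{[0,K)})\approx Kh(\cR^-)$. With Corollary~\ref{cor:compare}(c) this gives
\[
 I(\rho\vee\cD_n)\lesssim Kh(\cC)+N\e K .
\]
On the other hand $\cC_K\prec\cC\vee\rho$, so $I(\rho\vee\cD_n\mid\cC)\ge I(\cC_K\mid\cC)\approx Kh(\cC)$. By
Corollary~\ref{cor:compare}(a),
\[
 0\lesssim I(\cD_n)-I(\cD_n\mid\cC)\lesssim N\e K .
\]
Let $\e\to0$ and apply part (a). \qed

\end{document}
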